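\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\betaKS}{\beta_{\mathsf{KS}}}
\newcommand{\conf}{\mathbb{G}(n,d)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arctanh}{arctanh}

\title{A Short Proof of Zero-Freeness for the Antiferromagnetic\\ Ising Model up to Kesten--Stigum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

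\begin{abstract}
We give a short proof that, with high probability, the partition function of the antiferromagnetic Ising model on a random $d$-regular graph has no zeros near any compact interval of inverse temperatures below the Kesten--Stigum threshold. It can therefore be approximated there in deterministic polynomial time. The theorem is due to Bencs, Huang, Lee, Liu and Regts, and independently to Chen, Wang and Zhang. Both of their proofs rest on a truncated second moment. We show that no truncation is needed. Wick's formula writes the second moment at a complex temperature as a four-dimensional Gaussian integral. A hypercontractive inequality bounds this integral by a constant, for every number of vertices, on an explicit region that reaches the threshold. The Poisson law for short cycles and the Schwarz lemma then exclude zeros.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

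The Ising model on a graph $G=(V,E)$ with $n$ vertices weights each assignment of signs to the vertices according to the size of the cut it defines. Its \emph{Hamiltonian} and its \emph{partition function} at inverse temperature $\beta$ are
\[
  \mathcal{H}_G(\sigma)=\sum_{uv\in E}\frac{1-\sigma_u\sigma_v}{2},
  \qquad
  Z_G(\beta)=\sum_{\sigma\in\{\pm1\}^V}e^{\beta\mathcal{H}_G(\sigma)}.
\]
We study the \emph{antiferromagnetic} case $\beta\ge0$, in which large cuts carry the most weight. The basic computational question is the following.

\begin{problem}[Approximate Counting]\label{prob:count}
Given $G$, $\beta\ge 0$ and $0<\varepsilon\le1$, find $Z_G(\beta)$ to within a factor of $e^{\varepsilon}$.
\end{problem}

On arbitrary graphs of maximum degree $d$, this problem becomes hard beyond the uniqueness threshold $2\arctanh\frac1{d-1}$. On random $d$-regular graphs it remains tractable much further, up to the \emph{Kesten--Stigum threshold}
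\[
  \betaKS(d)=2\arctanh\frac{1}{\sqrt{d-1}},
\]
where replica symmetry breaks \cite{CLMS22}. Bencs, Huang, Lee, Liu and Regts \cite{BHLLR26b} and Chen, Wang and Zhang \cite{CWZ26} proved this by showing that the complex zeros of $Z_G$ stay away from the relevant interval. Their arguments are long. Each needs exponential concentration of the overlap in a planted model, and precise asymptotics for restricted moments at complex temperatures.

\subsection{Main Results}

We give a new proof of the two main theorems of \cite{BHLLR26b}. Throughout, $d\ge3$ is fixed and $n\to\infty$ with $dn$ even.

\begin{theorem}[Algorithms]\label{thm:alg}
Let $d\ge3$ and $0<\delta<1$. There is a constant $C=C(d,\delta)$ with the following property. For each $0\le\beta\le(1-\delta)\betaKS(d)$, a deterministic algorithm takes a $d$-regular graph $G$ on $n$ vertices and a tolerance $0<\varepsilon\le1$, and returns a number $\widehat Z$ in time $(n/\varepsilon)^{C}$. If $G$ is uniformly random, then with probability $1-o_n(1)$,
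\[
  e^{-\varepsilon}Z_G(\beta)\le\widehat Z\le e^{\varepsilon}Z_G(\beta)
\]
holds simultaneously for all such $\beta$ and $\varepsilon$.
\end{theorem}

The algorithm is Barvinok's interpolation \cite{Bar16,PR17}, as in the earlier proofs. Its correctness comes from the next theorem, which is where the simplification lies.

\begin{theorem}[Zeros]\label{thm:zeros}
Let $d\ge3$ and $0<\delta<1$. There is a constant $\eta=\eta(d,\delta)>0$ such that a uniformly random $d$-regular graph $G$ on $n$ vertices satisfies, with probability $1-o_n(1)$,
\[
  Z_G(\beta)\neq0\qquad\text{for all $\beta\in\C$ with }\dist\bigl(\beta,[0,(1-\delta)\betaKS(d)]\bigr)<\eta .
\]
\end{theorem}

The new ingredient is Theorem~\ref{thm:moment}, a non-asymptotic bound on the full second moment. We use no planted model, reconstruction on trees, truncation or saddle-point expansion, and we never compute the first moment. Beyond textbook analysis and probability, we quote only Wick's formula and the Poisson limit for short cycles. The zero-free region we obtain is explicit (Theorem~\ref{thm:region}).

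\begin{remark}[The second moment threshold]\label{rem:threshold}
Truncation is motivated in \cite[Section~2.1]{BHLLR26b} by the assertion that $\E[Z_G(\beta)^2]/\E[Z_G(\beta)]^2$ grows exponentially when $\betaKS(d+1)<\beta<\betaKS(d)$. In fact this ratio is bounded for every $0\le\beta<\betaKS(d)$; see Remark~\ref{rem:ratio}. The theorems of that paper do not depend on the assertion.
\end{remark}

\begin{remark}[Scope]
Chen, Wang and Zhang also treat the hardcore and Potts models, where the second moment can blow up inside the replica symmetric phase. We make no claim about those models.
\end{remark}

\subsection{Prior Work}

\paragraph{Worst-Case Graphs} Below the uniqueness threshold, Problem~\ref{prob:count} has a deterministic polynomial-time algorithm on all graphs of maximum degree $d$ \cite{SST14}, and there is a corresponding zero-free region \cite{LSS19}. Above that threshold the problem is $\mathsf{NP}$-hard \cite{SS14}.

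\paragraph{Sampling on Random Graphs} Spectral methods give samplers, and hence randomized counting algorithms, up to a constant fraction of $\betaKS(d)$ \cite{KLR22,AKV24}. Very recently, simulated annealing was shown to sample for all $\beta<\betaKS(d)$ \cite{GSZ26}. Sampling does not by itself give zero-freeness or a deterministic algorithm.

\paragraph{Zeros via Second Moments} The proof in \cite{BHLLR26b} counts zeros with Jensen's formula, following \cite{BHLLR26a}. This requires a reweighted second moment equal to $1+o(1)$. The proof in \cite{CWZ26} instead combines tightness of random analytic functions with small subgraph conditioning. Li, Shao, Shi and Yang \cite{LSSY26} extend it to Erd\H{o}s--R\'enyi graphs. For the Ising model on those graphs, whose edges are independent, they bound the second moment directly.

The strategy of our Section~\ref{sec:reduction} is borrowed. One bounds a random analytic function in $L^2$ and identifies it from its Taylor coefficients at the origin. This is the method of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG22}; see also \cite{Shi12,Cos23}. For partition functions, the closest uses are in \cite{CWZ26,LSSY26}. We replace the passage to a limit by the Schwarz lemma. Our comparison function is the product over short cycles from small subgraph conditioning \cite{RW94}. It was determined for this model by Fabian and Loick \cite{FL21}, and it also underlies the reweighting in \cite{BHLLR26b}.

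\paragraph{Moments, Gaussian Integrals and Norms} Writing a sum over pairings as a Gaussian integral is the classical Feynman diagram expansion. Borinsky, Ren and Wiesmann \cite{BRW26} express the first moment of the Ising model on regular graphs through a polynomial in two variables, which is the one-replica analogue of the polynomial in Lemma~\ref{lem:wick}. Wiesmann \cite{Wie26} studies the zeros of such averages. At real parameters, Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV15} showed that induced matrix norms govern the exponential growth rates of moments on random regular bipartite graphs; see \cite{GSVY16} for ferromagnets on random regular graphs. Our Lemma~\ref{lem:norm} is a norm bound in that spirit. It relies on the smoothness of $L^d$ \cite{BCL94,Pin94,Rio09}, which extends Bonami's two-point inequality \cite{Bon70}.

\section{Technical Overview}

We first outline the proof of Theorem~\ref{thm:zeros}. We then collect the standard facts it uses and deduce Theorem~\ref{thm:alg}.

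\subsection{Zeros and the Schwarz Lemma}

Let $m=dn/2$ be the number of edges. For $|\im\beta|<\pi$, put $x=-\tanh(\beta/2)$. The weight of an edge $uv$ equals $\frac{1+e^\beta}{2}(1+x\sigma_u\sigma_v)$, so
\begin{equation}\label{eq:ZP}
  Z_G(\beta)=2^n\Bigl(\frac{1+e^\beta}{2}\Bigr)^{m}P_G(x),
\end{equation}
where
\begin{equation}\label{eq:P}
  P_G(x)=2^{-n}\sum_{\sigma\in\{\pm1\}^V}\prod_{uv\in E}(1+x\sigma_u\sigma_v)
  =\sum_{S\subseteq E\text{ even}}x^{|S|}.
\end{equation}
Here $S$ is \emph{even} if every vertex has even degree in $S$, with loops counted twice. The second equality follows by expanding the product and summing over $\sigma$. We work with $P_G$ on the region
\[
  \Omega=\{x\in\C:\rho(x)<1\},
  \qquad
  \rho(x)=\max\Bigl\{(d-1)|x|^2,\ 4^{-1/d}\bigl(d|x|+(d-2)\re x\bigr)\Bigr\}.
\]
This is the intersection of the Kesten--Stigum disk with the interior of an ellipse.

\paragraph{From an Upper Bound to Zero-Freeness} The first $L$ Taylor coefficients of $P_G$ are typically determined by the numbers of cycles of length at most $L$. From these numbers we build an analytic function $h_L$ on $\Omega$ such that $P_Ge^{-h_L}-1$ vanishes to order $L+1$ at the origin. The typical size of $h_L$ is bounded independently of $L$. If $P_G$ is also typically bounded, then the Schwarz lemma makes $P_Ge^{-h_L}-1$ exponentially small in $L$, so $P_G$ cannot vanish. Hence any locally uniform bound on $\E|P_G(x)|^2$ is enough.

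\paragraph{The Upper Bound} By Wick's formula, averaging over the graph decouples the vertices, at the cost of four Gaussian variables. We take absolute values inside the Gaussian integral. What remains is to bound the $L^d$ norm of a function of two random signs. The threshold $(d-1)|x|^2=1$ arises because $d-1$ is the constant in the hypercontractive inequality from $L^2$ to $L^d$.

\subsection{Preliminaries}

We write $\D$ for the open unit disk and $\|X\|_p=(\E|X|^p)^{1/p}$.

\paragraph{The Configuration Model} Give each of $n$ vertices $d$ half-edges, and pair the $2m$ half-edges by one of the $(2m-1)!!$ perfect matchings, chosen uniformly. We write $G\sim\conf$ for the resulting multigraph. Conditioned on being simple, it is a uniformly random $d$-regular graph. Let $C_k$ be its number of cycles of length $k$, where a loop has length $1$ and a pair of parallel edges has length $2$. Put $\lambda_k=(d-1)^k/(2k)$.

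\begin{fact}[Short Cycles; {\cite{Bol80}, \cite[Theorem~9.5]{JLR00}}]\label{fact:cycles}
For each fixed $L$, the vector $(C_1,\dots,C_L)$ converges in distribution to a vector of independent Poisson variables with means $\lambda_1,\dots,\lambda_L$.
\end{fact}

In particular, $G$ is simple with probability tending to $e^{-\lambda_1-\lambda_2}>0$. So an event of probability $o_n(1)$ under $\conf$ also has probability $o_n(1)$ for a uniformly random $d$-regular graph.

\paragraph{Gaussian Moments} We use Wick's formula with complex coefficients. This follows from the real case \cite[Theorem~1.28]{Jan97}, since both sides are multilinear.

\begin{fact}[Wick's Formula]\label{fact:wick}
If $\xi_1,\dots,\xi_{2m}$ are complex linear combinations of independent standard real Gaussians, then
\[
  \E[\xi_1\cdots\xi_{2m}]=\sum_{\pi}\prod_{\{i,j\}\in\pi}\E[\xi_i\xi_j],
\]
where $\pi$ ranges over the perfect matchings of $\{1,\dots,2m\}$.
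\end{fact}

\paragraph{The Region} We need the following properties of $\Omega$.

\begin{lemma}\label{lem:region}
The function $\rho$ is convex, and the open set $\Omega$ contains the interval $(-1/\sqrt{d-1},\,0]$. Every $x\in\Omega$ satisfies $|x|<3/4$ and $(d-1)\re x<1$.
\end{lemma}

\begin{proof}
Both entries in the maximum are convex. At $x=-\theta\le0$, the square of the second entry is $4^{1-2/d}\theta^2$. Since $4^u\le1+3u$ on $[0,1]$, we have $4^{1-2/d}\le1+3(d-2)/d\le d-1$. So both entries are less than $1$ when $(d-1)\theta^2<1$. Finally, if $x\in\Omega$, then $|x|^2<1/2$ and $2(d-1)\re x\le d|x|+(d-2)\re x<4^{1/d}<2$.
\end{proof}

\paragraph{Computing Coefficients} The next lemma is a special case of the results of Patel and Regts \cite{PR17}. Only the algorithm uses it, and Appendix~\ref{app:technical} contains a proof.

\begin{lemma}\label{lem:coefficients}
For a graph $G$ with $n$ vertices and maximum degree $d$, the first $J$ Taylor coefficients of $\log P_G$ at $0$ can be computed deterministically in time $n^{O(1)}e^{O_d(J)}$.
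\end{lemma}

\subsection{Proof of Theorem~\ref{thm:alg}}

We use zero-freeness in the form of Theorem~\ref{thm:region} below: with probability $1-o_n(1)$, $P_G$ has no zero in a given compact subset of $\Omega$.

Let $\theta=\tanh(\beta/2)$ and $\theta_0=\tanh((1-\delta)\betaKS(d)/2)$, so that $0\le\theta\le\theta_0<1/\sqrt{d-1}$. By Lemma~\ref{lem:region}, we can choose $T=T(d,\delta)>0$ so that
\[
  K=\{x\in\C:\dist(x,[-\theta_0,0])\le2/T\}\subseteq\Omega .
\]
Assume that $P_G$ has no zero in $K$. This event does not depend on $\beta$ or $\varepsilon$. Following \cite[Section~2.2]{Bar16}, define
\[
  \alpha=1-e^{-T-1},\qquad \ell(w)=\frac{\theta}{T}\log(1-\alpha w),\qquad w_*=\frac{1-e^{-T}}{\alpha}\in(0,1).
\]
Then $\ell(0)=0$ and $\ell(w_*)=-\theta$. For $w\in\D$, the number $\log(1-\alpha w)$ has real part in $[-T-1,1]$ and imaginary part in $[-\pi/2,\pi/2]$, so it lies within distance $2$ of $[-T,0]$. Hence $\ell(\D)\subseteq K$, and
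\[
  f(w)=\log P_G(\ell(w))=\sum_{k\ge1}f_kw^k
\]
is analytic on $\D$, with real coefficients.

By \eqref{eq:P} we have $|P_G|\le2^m$ on $\D$, so $\re f\le m$. For $0<r<1$ and $k\ge1$ it follows that
\[
  |f_k|r^k=\frac1\pi\Bigl|\int_0^{2\pi}\bigl(m-\re f(re^{it})\bigr)e^{-ikt}\,dt\Bigr|
  \le\frac1\pi\int_0^{2\pi}\bigl(m-\re f(re^{it})\bigr)\,dt=2m .
\]
Letting $r\to1$ gives $|f_k|\le dn$. Therefore
\[
  \Bigl|\log P_G(-\theta)-\sum_{k=1}^Jf_kw_*^k\Bigr|\le\frac{dn\,w_*^{J+1}}{1-w_*}\le\frac{\varepsilon}{2}
\]
for some $J=O_{d,\delta}(\log(n/\varepsilon))$.

Since $\ell(0)=0$, we obtain $f_1,\dots,f_J$ by substituting the series of $\ell$ into the first $J$ terms of the series of $\log P_G$. Lemma~\ref{lem:coefficients} supplies those terms in time $(n/\varepsilon)^{O_{d,\delta}(1)}$. The algorithm exponentiates $\sum_{k\le J}f_kw_*^k$ and multiplies by the prefactor in \eqref{eq:ZP}. Polynomially many bits of precision, in $\beta$ and in the arithmetic, keep the rounding error within a further factor of $e^{\varepsilon/2}$. \qed

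\section{Reduction from Zero-Freeness to a Moment Bound}\label{sec:reduction}

We prove Theorem~\ref{thm:zeros} in the following explicit form.

\begin{theorem}\label{thm:region}
Let $d\ge3$ and let $K\subset\Omega$ be compact. With probability $1-o_n(1)$, the polynomial $P_G$ has no zero in $K$. This holds both for $G\sim\conf$ and for a uniformly random $d$-regular graph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}, assuming Theorem~\ref{thm:region}]
By Lemma~\ref{lem:region}, the map $\beta\mapsto-\tanh(\beta/2)$ sends $[0,(1-\delta)\betaKS(d)]$ into the open set $\Omega$. For some $0<\eta<\pi$, it therefore sends the closed $\eta$-neighborhood of this interval onto a compact set $K\subset\Omega$. The prefactor in \eqref{eq:ZP} does not vanish on that neighborhood, so Theorem~\ref{thm:region} gives the claim.
\end{proof}

By the comment after Fact~\ref{fact:cycles}, it suffices to prove Theorem~\ref{thm:region} for $G\sim\conf$, and we work in this model from now on. Fix $0<r<1$ such that
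\[
  K\subset U:=\{x\in\C:\rho(x)<r\}.
\]
The set $U$ is open and convex, it contains $0$, and its closure is a compact subset of $\Omega$. The constants $B_0,B_1,B_2$ below depend only on $d$ and $r$.

\subsection{Input 1: the second moment}

\begin{theorem}[Proved in Section~\ref{sec:moment}]\label{thm:moment}
For every $d\ge3$, every $n$ with $dn$ even, and every $x\in\Omega$,
\[
  \E_{G\sim\conf}|P_G(x)|^2\le\frac{1+\rho(x)}{(1-\rho(x))^2}.
\]
\end{theorem}

Choose $\kappa>0$ so that the closed $\kappa$-neighborhood $U'$ of $U$ lies in $\Omega$. The mean value property of $P_G^2$ on disks of radius $\kappa$ gives $\sup_U|P_G|^2\le\frac{1}{\pi\kappa^2}\int_{U'}|P_G|^2$, where the integral is with respect to area. Since $\max_{U'}\rho<1$, Theorem~\ref{thm:moment} and Markov's inequality yield
\begin{equation}\label{eq:supP}
  \Pr\Bigl[\sup_U|P_G|\ge M\Bigr]\le\frac{B_1}{M^2}\qquad\text{for all $M>0$ and all $n$.}
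\end{equation}

\subsection{Input 2: short cycles}

For $L\ge1$ define, with principal logarithms,
\[
  h_L(x)=-\frac12\log\bigl(1-(d-1)x\bigr)+\sum_{k=1}^L\Bigl(C_k\log(1+x^k)-\lambda_kx^k\Bigr).
\]
By Lemma~\ref{lem:region}, every logarithm here has an argument with positive real part when $x\in\Omega$. So $h_L$ is analytic on $\Omega$.

\begin{lemma}\label{lem:cycles}
For each fixed $L\ge1$, the following hold.
\begin{enumerate}
  \item[(a)] With probability $1-o_n(1)$, we have $P_G(x)e^{-h_L(x)}=1+O(x^{L+1})$ as $x\to0$.
  \item[(b)] For every $M>0$, we have $\limsup_{n\to\infty}\Pr[\sup_U|h_L|\ge M]\le B_2/M$, where $B_2$ does not depend on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two distinct cycles of length at most $L$ that share a vertex form a multigraph with $v$ vertices and $e$ edges, where $v<e\le2L$. There are finitely many such multigraphs up to isomorphism. Each can be placed on the half-edges in $O(n^v)$ ways, and each placement occurs with probability $O(n^{-e})$. So with probability $1-O(1/n)$, the cycles of length at most $L$ are pairwise vertex-disjoint.

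An edge set is even exactly when it is an edge-disjoint union of cycles. On the event above, \eqref{eq:P} therefore gives
\[
  P_G(x)=\prod_{k=1}^L(1+x^k)^{C_k}+O(x^{L+1}).
\]
The function $e^{h_L}$ has the same expansion, because $-\frac12\log(1-(d-1)x)=\sum_{k\ge1}\lambda_kx^k$ near $0$.

(b) On $U$ we have $|x|\le R:=\sqrt{r/(d-1)}<3/4$, and $\lambda_kR^{2k}\le r^k$. Write the $k$th summand of $h_L$ as
\[
  (C_k-\lambda_k)\log(1+x^k)+\lambda_k\bigl(\log(1+x^k)-x^k\bigr).
\]
For $|w|\le3/4$ we have $|\log(1+w)|\le4|w|$ and $|\log(1+w)-w|\le2|w|^2$. The first term of $h_L$ is bounded on $U$ by a constant $B_0$. Hence
\[
  \sup_U|h_L|\le B_0+\sum_{k=1}^L\bigl(4|C_k-\lambda_k|R^k+2r^k\bigr).
\]
By Fact~\ref{fact:cycles}, the right side converges in distribution to the same expression with Poisson variables in place of the $C_k$. A Poisson variable of mean $\lambda_k$ has mean absolute deviation at most $\sqrt{\lambda_k}$. So the limit has expectation at most
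\[
  B_2:=B_0+\sum_{k\ge1}\bigl(4r^{k/2}+2r^k\bigr)<\infty .
\]
Markov's inequality, applied to the limit, gives the claim.
\end{proof}

\subsection{Proof of zero-freeness}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Let $\phi:U\to\D$ be a Riemann map with $\phi(0)=0$, and let $q=\max_K|\phi|<1$. Given $M>0$, fix $L$ so large that
\[
  (Me^M+1)\,q^{L+1}\le\tfrac12 .
\]
By \eqref{eq:supP} and Lemma~\ref{lem:cycles}, the following holds with probability at least $1-B_1/M^2-B_2/M-o_n(1)$. Both $|P_G|$ and $|h_L|$ are at most $M$ on $U$, and the function
\[
  \Delta=P_Ge^{-h_L}-1
\]
vanishes to order at least $L+1$ at $0$.

On this event $|\Delta|\le Me^M+1$ on $U$. The Schwarz lemma, that is, the maximum principle for $\Delta(\phi^{-1}(w))/w^{L+1}$ on $\D$, gives
\[
  |\Delta(x)|\le(Me^M+1)\,|\phi(x)|^{L+1}\le\tfrac12\qquad\text{for all }x\in K .
\]
Consequently
\begin{equation}\label{eq:lower}
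  |P_G(x)|\ge\tfrac12e^{-M}\qquad\text{for all }x\in K .
\end{equation}
Thus $\limsup_n\Pr[P_G\text{ has a zero in }K]\le B_1/M^2+B_2/M$. Since $M$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}\label{rem:ratio}
Let $0\le\beta<\betaKS(d)$ and $x=-\tanh(\beta/2)$. Then $P_G(x)>0$ for every $G$. Taking $K=\{x\}$ and $M$ large in \eqref{eq:lower} shows that $\liminf_n\E P_G(x)>0$. Together with Theorem~\ref{thm:moment}, this gives $\E[Z_G(\beta)^2]=O(\E[Z_G(\beta)]^2)$, as stated in Remark~\ref{rem:threshold}. Conditioning on simplicity changes only the constants.
\end{remark}

\section{The Second Moment for Complex Temperatures}\label{sec:moment}

It remains to prove Theorem~\ref{thm:moment}. Fix $x\in\Omega$ and a square root $z=a+ib$ of $x$, so that
\begin{equation}\label{eq:ab}
  2a^2=|x|+\re x,\qquad 2b^2=|x|-\re x .
\end{equation}
Let $g=(g_0,g_1,g_2,g_3)$ consist of independent standard real Gaussians. For $s,t\in\{\pm1\}$, define
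\[
  \xi(s,t)=g_0+z\,g_1s+\bar z\,g_2t+|x|\,g_3st .
\]
These variables are chosen so that their covariance is the weight of an edge in two replicas:
\begin{equation}\label{eq:cov}
  \E_g\bigl[\xi(s,t)\,\xi(s',t')\bigr]=1+xss'+\bar xtt'+|x|^2ss'tt'=(1+xss')(1+\bar xtt').
\end{equation}
Norms of functions of $(s,t)$ are taken over independent uniform signs $s,t$, with $g$ held fixed.

\subsection{A Gaussian integral representation}

\begin{lemma}\label{lem:wick}
We have
\[
  \E_G|P_G(x)|^2=\frac{\E_g\bigl[\bigl(\E_{s,t}\,\xi(s,t)^d\bigr)^n\bigr]}{(2m-1)!!}
  \le\frac{\E_g\|\xi\|_d^{2m}}{(2m-1)!!}.
\]
\end{lemma}

\begin{proof}
Fix $\sigma,\tau\in\{\pm1\}^V$, and attach the variable $\xi(\sigma_v,\tau_v)$ to each of the $d$ half-edges at $v$. The perfect matchings in Fact~\ref{fact:wick} are exactly the outcomes of the configuration model. By \eqref{eq:cov},
\[
  \E_g\prod_{v\in V}\xi(\sigma_v,\tau_v)^d=(2m-1)!!\cdot\E_G\prod_{uv\in E}(1+x\sigma_u\sigma_v)(1+\bar x\tau_u\tau_v).
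\]
Now average over independent uniform $\sigma$ and $\tau$. On the right, the product averages to $P_G(x)P_G(\bar x)=|P_G(x)|^2$. On the left, for fixed $g$, the average factors over the vertices. This proves the identity. The inequality follows from $|\E_{s,t}\,\xi^d|\le\|\xi\|_d^d$ and $dn=2m$.
\end{proof}

\subsection{A hypercontractive estimate}

The next inequality is well known \cite{BCL94,Pin94,Rio09}. We include its short proof.

\begin{lemma}\label{lem:smooth}
Let $X,Y$ be real random variables on a finite probability space, with $\E[Y\mid X]=0$. Then
\[
  \|X+Y\|_d^2\le\|X\|_d^2+(d-1)\|Y\|_d^2 .
\]
\end{lemma}

\begin{proof}
We may assume $\|X\|_d>0$. The function $A(u)=\E|X+uY|^d$ is convex and twice continuously differentiable, and $A'(0)=d\,\E[|X|^{d-2}XY]=0$. So $A\ge A(0)>0$ everywhere. Let $\psi=A^{2/d}$. Then $\psi'(0)=0$. Using $2/d\le1$ and then H\"older's inequality,
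\[
  \psi''(u)\le\frac2dA(u)^{2/d-1}A''(u)
  =2(d-1)A(u)^{2/d-1}\,\E\bigl[|X+uY|^{d-2}Y^2\bigr]
  \le2(d-1)\|Y\|_d^2 .
\]
Taylor's theorem gives $\psi(1)\le\psi(0)+(d-1)\|Y\|_d^2$.
\end{proof}

\begin{lemma}\label{lem:norm}
For every $g\in\mathbb{R}^4$, we have $\|\xi\|_d^2\le g_0^2+\rho(x)\,(g_1^2+g_2^2+g_3^2)$.
\end{lemma}

\begin{proof}
Put $Y_\pm=g_1s\pm g_2t$. Then
\[
  \re\xi=g_0+|x|g_3st+aY_+,\qquad \im\xi=bY_- .
\]
The triangle inequality in $L^{d/2}$, applied to $|\xi|^2=(\re\xi)^2+(\im\xi)^2$, gives $\|\xi\|_d^2\le\|\re\xi\|_d^2+\|\im\xi\|_d^2$. Since $\E[Y_+\mid st]=0$ and $\E[st]=0$, we can apply Lemma~\ref{lem:smooth} twice to the real part. We first split off $aY_+$ and then $|x|g_3st$, and obtain
\begin{equation}\label{eq:split}
  \|\xi\|_d^2\le g_0^2+(d-1)|x|^2g_3^2+(d-1)a^2\|Y_+\|_d^2+b^2\|Y_-\|_d^2 .
\end{equation}
The $\ell^d$ norm of a vector is at most its $\ell^2$ norm, so
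\[
  \|Y_\pm\|_d^2=\Bigl(\frac{|g_1+g_2|^d+|g_1-g_2|^d}{2}\Bigr)^{2/d}\le4^{-1/d}\cdot2(g_1^2+g_2^2).
\]
By \eqref{eq:ab}, $2(d-1)a^2+2b^2=d|x|+(d-2)\re x$. Substituting into \eqref{eq:split} gives
\[
  \|\xi\|_d^2\le g_0^2+(d-1)|x|^2\,g_3^2+4^{-1/d}\bigl(d|x|+(d-2)\re x\bigr)(g_1^2+g_2^2).
\]
The last two coefficients are the two entries in the definition of $\rho(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moment}}

Write $\rho=\rho(x)<1$. The moments of $\chi^2$ variables with one and three degrees of freedom are $\E g_0^{2j}=(2j-1)!!$ and $\E(g_1^2+g_2^2+g_3^2)^j=(2j+1)!!$, where $(-1)!!=1$. Lemmas~\ref{lem:wick} and~\ref{lem:norm} and the binomial theorem give
\[
  \E_G|P_G(x)|^2
  \le\sum_{j=0}^m\binom mj\frac{(2m-2j-1)!!\,(2j+1)!!}{(2m-1)!!}\,\rho^j
  =\sum_{j=0}^m\frac{\binom mj^2}{\binom{2m}{2j}}\,(2j+1)\rho^j ,
\]
where the equality uses $(2k-1)!!=(2k)!/(2^kk!)$. Vandermonde's identity shows that $\binom mj^2\le\binom{2m}{2j}$. Hence
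\[
  \E_G|P_G(x)|^2\le\sum_{j\ge0}(2j+1)\rho^j=\frac{1+\rho}{(1-\rho)^2}.
\]
This proves Theorem~\ref{thm:moment}, and with it Theorems~\ref{thm:region}, \ref{thm:zeros} and~\ref{thm:alg}. \qed

\appendix

\section{Computing the Taylor Coefficients}\label{app:technical}

\begin{proof}[Proof of Lemma~\ref{lem:coefficients}]
This is the usual inclusion--exclusion argument. Give each edge $e$ its own variable $x_e$. For $F\subseteq E$, define the formal power series
\[
  P_F=\sum_{S\subseteq F\text{ even}}\ \prod_{e\in S}x_e,
  \qquad
  W_F=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\log P_{F'} .
\]
The series $\log P_{F'}$ is obtained from $\log P_E$ by setting the variables outside $F'$ to zero. By inclusion--exclusion, $W_F$ is the sum of those terms of $\log P_E$, or equivalently of $\log P_F$, that involve exactly the variables of $F$. So $\log P_E=\sum_{F\neq\emptyset}W_F$, and every term of $W_F$ has degree at least $|F|$. If $F$ splits into two nonempty vertex-disjoint parts $F_1,F_2$, then $\log P_F=\log P_{F_1}+\log P_{F_2}$, and hence $W_F=0$.

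Now set every $x_e=x$. Modulo $x^{J+1}$, the series $\log P_G$ is the sum of $W_F$ over the connected sets $F$ with $1\le|F|\le J$. Doubling the edges of such a set and taking an Euler tour shows that it is the edge set of a walk of length at most $2J$. We can therefore list these sets by running through at most $nd^{2J+1}$ walks and discarding repeated sets. Each $W_F$ can be computed modulo $x^{J+1}$ from its definition in time $2^{O(J)}$.
\end{proof}

\end{document}
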